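\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Zero products, zero Jordan products, and idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unital algebra is zero product determined (zpd) if every bilinear map that vanishes on the pairs with $ab=0$ factors through the product, and zero Jordan product determined (zJpd) if the same holds with $ab+ba$ in place of $ab$. It has been asked whether such algebras must be generated by idempotents, and conjectured that the two properties are equivalent. We settle both problems. Neither property implies the other, for algebras or for Banach algebras. A zpd algebra with at most one character is zJpd, but one with two characters need not be, and every division algebra embeds in a zJpd division algebra. Both properties can hold in an algebra whose only idempotents are $0$ and $1$. We also determine which unital $C^*$-algebras are zpd when no continuity is assumed, and show that these are zJpd.
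\end{abstract}

\maketitle

\section{Introduction}

This paper determines how zero product determination is related to its Jordan version, and how both are related to idempotents. We first fix the terminology and describe what is known.

Throughout, $\F$ is a field of characteristic different from $2$, algebras are associative unital $\F$-algebras, and Banach algebras are complex and unital. Put $a\circ b=ab+ba$ and $[a,b]=ab-ba$. An algebra $A$ is \emph{zero product determined} (zpd) if every bilinear map $\varphi$ from $A\times A$ to a linear space such that
\begin{equation}\label{P}
ab=0 \ \Longrightarrow \ \varphi(a,b)=0
\end{equation}
has the form $\varphi(a,b)=\sigma(ab)$ with $\sigma$ linear. It is \emph{zero Jordan product determined} (zJpd) if every bilinear map such that
\begin{equation}\label{J}
a\circ b=0 \ \Longrightarrow \ \varphi(a,b)=0
\end{equation}
has the form $\varphi(a,b)=\sigma(a\circ b)$ with $\sigma$ linear. These notions come from \cite{BGS} and are the subject of the monograph \cite{Book}. We call a Banach algebra \emph{topologically} zpd or zJpd if the corresponding requirement is met by all continuous bilinear maps into Banach spaces.

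The topological properties, which also make sense without a unit, hold in many classical algebras. All $C^*$-algebras and group algebras have the first one \cite{ABEV0}. Alaminos, Bre\v sar, Extremera and Villena \cite{ABEVJ} established the second one for $C^*$-algebras and for the group algebras of amenable groups. They deduced it from the first with the help of amenability-type hypotheses, and it is natural to ask whether any extra hypothesis is needed.

In the algebraic theory, the standard source of both properties is the presence of idempotents. An algebra generated by idempotents is zpd \cite{Book} and zJpd \cite{ALH}. For finite-dimensional algebras the converses hold, by Bre\v sar \cite{B1} in the associative case and by Jia and Xiao \cite{JX} in the Jordan case. Two problems have remained. The first, raised in \cite[Section~4]{ABEVJ}, in \cite[p.~54]{Book}, and again in \cite{JX}, is whether there is a zpd or zJpd algebra that is not generated by idempotents. The second is the conjecture at the end of \cite{JX} that an algebra is zJpd if and only if it is zpd. We solve both.

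\begin{enumerate}
\item A zpd algebra with at most one character is zJpd (Theorem~\ref{one}). There is a zpd algebra with exactly two characters that is not zJpd (Theorem~\ref{PnotJ}), and a zJpd algebra with exactly two characters that is not zpd (Theorem~\ref{JnotP}). All three statements also hold for Banach algebras and the topological properties.
\item There is a prime algebra, finitely generated as a module over its centre, which is zpd and zJpd and has no idempotents other than $0$ and $1$ (Theorem~\ref{noidem}).
\item Every division algebra embeds in a zJpd division algebra (Theorem~\ref{division}). So a zJpd algebra need not have any zero divisors.
\item A unital $C^*$-algebra is zpd if and only if it has finitely many characters and no character has a kernel with a proper dense ideal. It is then zJpd (Theorem~\ref{cstar}). For these algebras the theorem of \cite{ABEVJ} is therefore true without continuity.
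\end{enumerate}

Several of our tools are borrowed. The subalgebra $R(A)$ of Section~\ref{s2} is in the spirit of \cite{Book,GT}. The double application of \eqref{P} in Lemma~\ref{lS} is that of \cite{ABEVLie}. The use of square-zero elements in Proposition~\ref{ideal} follows \cite{ABESV,ABEVJ}, and the arguments with Lie ideals are Herstein's. The algebra in Theorem~\ref{noidem} is modelled on the dimension drop algebras of \cite{JS}. Square-zero elements like those in Section~\ref{s5} were used in \cite{Ro,GT,GT2}. To our recollection, Gardella and Thiel have also announced results on the zero product structure of simple unital $C^*$-algebras, and we claim no priority for the associative half of Corollary~\ref{nochar}.

A \emph{character} of $A$ is a unital homomorphism $A\to\F$. For subsets $U,V\subset A$, the symbols $[U,V]$ and $UV$ denote linear spans. Ideals are two-sided and are not assumed to be closed.

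\section{Alternative definitions}\label{s2}

Because $A$ has a unit, the two standard forms amount to the identities
\[
\varphi(a,b)=\varphi(ab,1)\qquad\text{and}\qquad \varphi(a,b)=\tfrac12\varphi(1,a\circ b).
\]
Hence it suffices to test bilinear functionals, and for a Banach algebra each algebraic property implies the topological one. Both properties pass to quotients. An algebra without zero divisors is zpd only if it equals $\F$, since all its bilinear functionals satisfy \eqref{P}. For commutative algebras, \eqref{P} and \eqref{J} coincide.

Let $R(A)$ be the set of all $x\in A$ such that
\[
\varphi(ax,b)=\varphi(a,xb)\quad(a,b\in A)
\]
for every bilinear functional $\varphi$ satisfying \eqref{P}. This is a unital subalgebra, and $A$ is zpd if and only if $R(A)=A$.

\begin{lemma}\label{lR}
Let $J$ be an ideal of $A$ contained in $R(A)$. If $uv=vu=0$ and $u+v-1\in J$, then $u\in R(A)$. In particular, $R(A)$ contains all idempotents.
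\end{lemma}

\begin{proof}
Let $\varphi$ satisfy \eqref{P}. For $x\in J$ and $a\in A$ we have $\varphi(a,x)=\varphi(ax,1)$ and $\varphi(x,a)=\varphi(1,xa)=\varphi(xa,1)$. After subtracting $\varphi(ab,1)$ from $\varphi(a,b)$, we may therefore assume that $\varphi$ vanishes whenever one argument lies in $J$. Then
\[
\varphi(au,b)=\varphi(au,(u+v)b)=\varphi(au,ub)=\varphi(a(u+v),ub)=\varphi(a,ub).
\]
For an idempotent $u$, take $J=\{0\}$ and $v=1-u$.
\end{proof}

Call a bilinear functional $\beta$ \emph{reduced} if it satisfies \eqref{J} and $\beta(1,A)=\{0\}$. If $\varphi$ satisfies \eqref{J}, then $\varphi(a,b)-\frac12\varphi(1,a\circ b)$ is reduced. Thus $A$ is zJpd if and only if every reduced functional is zero. Let $S(A)$ be the set of all $x\in R(A)$ such that $\beta(x,A)=\{0\}$ for every reduced $\beta$.

\begin{lemma}\label{lS}
Every reduced functional $\beta$ satisfies
\begin{equation}\label{der}
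\beta(yx,q)=\beta(x,qy)+\beta(y,xq)\quad(x,y\in R(A),\ q\in A).
\end{equation}
The set $S(A)$ is a subalgebra containing all idempotents. If $J\subset S(A)$ is an ideal of $A$, then every reduced functional vanishes on $A\times J$ as well as on $J\times A$.
\end{lemma}

\begin{proof}
Suppose that $ab=0$. If also $uv=0$, then both products of $bu$ and $va$ are zero. So $(u,v)\mapsto\beta(bu,va)$ satisfies \eqref{P}, and $x\in R(A)$ gives $\beta(bx,qa)=\beta(b,xqa)$. This says that
\[
(a,b)\mapsto\beta(bx,qa)-\beta(b,xqa)
\]
satisfies \eqref{P}. Its values at $(y,1)$ and $(1,y)$ are therefore equal, which is \eqref{der}. It follows that $S(A)$ is a subalgebra.

Let $e$ be an idempotent and $a\in A$. The elements $eae$, $(1-e)a(1-e)$, and $ea(1-e)+(1-e)ae$ anticommute with $1-e$, $e$, and $2e-1$, respectively. Since $\beta(1,A)=\{0\}$, all three are annihilated by $\beta(e,\cdot)$. Their sum is $a$, so $e\in S(A)$.

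Finally, $\beta'(a,b)=\beta(b,a)-\frac12\beta(a\circ b,1)$ is reduced. For $x\in J$ we have $x\circ b\in J$, and so $0=\beta'(x,b)=\beta(b,x)$.
\end{proof}

\begin{lemma}\label{lH}
Let $A$ be an algebra.
\begin{enumerate}
\item If $V$ is a Lie ideal of $A$, then the subalgebra generated by $V$ contains $A[V,V]A$.
\item Let $e_{ij}\in A$ $(i,j=1,2)$ satisfy $e_{ij}e_{kl}=\delta_{jk}e_{il}$, and put $e=e_{11}+e_{22}$. Then $AeA\subset S(A)$, and every character vanishes on $AeA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The subalgebra $T$ generated by $V$ is a Lie ideal. For $s,t\in V$ and $a,b\in A$ we get $[s,t]a=[s,ta]-t[s,a]\in T$, and then $b[s,t]a=[b,[s,t]a]+[s,t]ab\in T$.

(2) The span $V$ of the idempotents is a Lie ideal, because
\[
[p,a]=\bigl(p+pa(1-p)\bigr)-\bigl(p+(1-p)ap\bigr)
\]
is a difference of idempotents whenever $p$ is an idempotent. We have $e_{12}=[e_{11},e_{11}+e_{12}]\in[V,V]$ and $AeA=Ae_{12}A$. Now use (1), Lemma~\ref{lS}, and $e_{12}^2=0$.
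\end{proof}

\begin{lemma}\label{local}
Let $\chi$ be a character of a zpd algebra $A$, and let $J\subset\ker\chi$ be an ideal such that every $a\notin\ker\chi$ is invertible modulo $J$. Then $J=\ker\chi$. The same is true if $A$ is a topologically zpd Banach algebra and $J$ is closed.
\end{lemma}

\begin{proof}
Let $\ell$ be a linear functional vanishing on $J$, continuous in the Banach case. If $ab=0$, then $\chi(a)=0$ or $b\in J$. Hence $\varphi(a,b)=\chi(a)\ell(b)$ satisfies \eqref{P}, and $\ell(b)=\varphi(1,b)=\varphi(b,1)=\chi(b)\ell(1)$. So $\ell$ vanishes on $\ker\chi$.
\end{proof}

\section{The number of characters}\label{s3}

We start with the positive result. We need the following fact from \cite[Lemma~1]{H}: if $W$ is a Lie ideal of a $2$-torsion free semiprime ring and $[W,W]$ is central, then $W$ is central.

\begin{proposition}\label{ideal}
Let $A$ be a zpd algebra. There is an ideal $J\subset S(A)$ such that every prime ideal of $A$ containing $J$ is the kernel of a character.
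\end{proposition}

\begin{proof}
Consider the Lie ideals $L=[A,A]$, $U=[L,L]$, and $V=[U,A]$. They satisfy $V\subset U\subset L$. Put $J=A[V,V]A$.

Let $N$ be the span of the square-zero elements. The map $(a,b)\mapsto ba+N$ into $A/N$ satisfies \eqref{P}, since $ab=0$ implies $(ba)^2=0$. Hence $ba+N=ab+N$ for all $a,b$, that is, $L\subset N$.

Let $\beta$ be reduced and put $f(a)=\beta(a,1)$. As $R(A)=A$, formula \eqref{der} holds for all $x,y,q$. With $q=1$ it reads
\[
f(yx)=\beta(x,y)+\beta(y,x),
\]
so $f(xy)=f(yx)$. If $x^2=y^2=0$, then $\beta(x,x)=\beta(y,y)=\beta(x+y,x-y)=0$, and so $\beta(x,y)=\beta(y,x)$. Consequently,
\begin{equation}\label{LL}
\beta(x,y)=\tfrac12f(xy)\quad(x,y\in L).
\end{equation}
For $x,y\in L$ and $q\in A$, formulas \eqref{der} and \eqref{LL} give
\begin{align*}
\beta([y,x],q)&=\beta(x,[q,y])+\beta(y,[x,q])\\
&=\tfrac12f\bigl(x[q,y]+y[x,q]\bigr)=f([y,x]q).
\end{align*}
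Thus $\beta(w,q)=f(wq)$ for $w\in U$ and $q\in A$. Comparison with \eqref{LL} shows that $f(UL)=\{0\}$. Therefore
\[
\beta([w,a],q)=f([w,a]q)=f(w[a,q])=0\quad(w\in U,\ a,q\in A).
\]
We have proved that $V\subset S(A)$, and Lemma~\ref{lH}(1) yields $J\subset S(A)$.

Let $P\supset J$ be a prime ideal, and work in $A/P$. There $[V,V]=\{0\}$, so $V$ is central. As $[U,U]\subset V$, three more applications of the fact quoted above show in turn that $U$, $L$, and $A/P$ itself are central. So $A/P$ is a zpd integral domain, and hence $A/P=\F$.
\end{proof}

\begin{theorem}\label{one}
A zpd algebra with at most one character is zJpd. A topologically zpd Banach algebra with at most one character is topologically zJpd.
\end{theorem}

\begin{proof}
Let $J$ be as in Proposition~\ref{ideal}. If $J\ne A$, then $A$ has a character $\chi$, and $(\ker\chi)/J$ is the only prime ideal of $A/J$. It is therefore nil, and Lemma~\ref{local} gives $J=\ker\chi$. In either case $A=\F1+J\subset S(A)$, so every reduced functional is zero.

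In the Banach case, let $\beta$ be a continuous reduced functional. The auxiliary functionals in the proof of \eqref{der} are continuous, so \eqref{der} holds for all $x,y,q\in A$. The proof of Proposition~\ref{ideal}, with $N$ replaced by its closure, shows that $\beta$ vanishes on $\overline J\times A$ and that every primitive quotient of $A/\overline J$ is commutative. Each such quotient is $\C$. So either $\overline J=A$, or the Jacobson radical of $A/\overline J$ is $(\ker\chi)/\overline J$, and then $\overline J=\ker\chi$ by Lemma~\ref{local}. Hence $\beta=0$.
\end{proof}

Both counterexamples use the following construction. Let $I$ be an ideal of an algebra $B$ and let $r\ge1$. Denote by $\Lambda=\Lambda_r(B,I)$ the subalgebra of $M_{r+2}(B)$ consisting of the block matrices
\[
x=\begin{pmatrix}b1_r+x_{11}&x_{12}\\ x_{21}&x_{22}\end{pmatrix},
\]
where $b\in B$, the blocks $x_{11}$ and $x_{21}$ have entries in $I$, and $x_{12}$ and $x_{22}$ are arbitrary. Then $\lambda(x)=b+I$ defines a surjective homomorphism $\lambda\colon\Lambda\to B/I$. With $e=\diag(0_r,1_2)$ we have
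\begin{equation}\label{ker}
\ker\lambda=\Lambda e\Lambda.
\end{equation}
Indeed, the three blocks other than the upper left one clearly lie in $\Lambda e\Lambda$, and $cE_{jk}=E_{j,r+1}\cdot e\cdot cE_{r+1,k}$ for $c\in I$ and $j,k\le r$. The idempotent $e$ is of the kind considered in Lemma~\ref{lH}(2).

Below, the rank of a matrix over an integral domain means its rank over the field of fractions. It cannot increase when the entries are evaluated at a point.

\begin{theorem}\label{JnotP}
There is an algebra with exactly two characters which is zJpd but not zpd. There is also a Banach algebra with exactly two characters which is zJpd but not topologically zpd.
\end{theorem}

\begin{proof}
Let $C=\F[s,t]$, or, in the Banach case, let $C$ be the algebra of continuous functions on the closed unit bidisc that are holomorphic in its interior. In both cases $C$ is an integral domain. Let $B$ be the unital subalgebra of $M_2(C)$, closed in the Banach case, generated by
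\[
p=\begin{pmatrix}s&0\\0&-s\end{pmatrix},\qquad q=\begin{pmatrix}0&t\\t&0\end{pmatrix}.
\]
Note that $p\circ q=0$. Put $H=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. For each $b\in B$ there are functions $f$ and $g$ such that
\[
b(s,0)=\diag(f(s),f(-s)),\qquad Hb(0,t)H^{-1}=\diag(g(t),g(-t)).
\]
The formulas $\chi_1(b)=f(1)$ and $\chi_2(b)=g(1)$ define characters of $B$ with $\chi_1(p)=\chi_2(q)=1$ and $\chi_1(q)=\chi_2(p)=0$. Let
\[
A=\Lambda_3(B,\ker\chi_1\cap\ker\chi_2)\subset M_{10}(C).
\]
We identify $b\in B$ with $b1_5\in A$ and extend $\chi_1,\chi_2$ to $A$ by means of $\lambda$. By \eqref{ker} and Lemma~\ref{lH}(2), these are the only characters of $A$, and $\ker\lambda\subset S(A)$.

Let $\beta$ be reduced. By Lemma~\ref{lS} it factors through $A/\ker\lambda$ in each variable. This quotient is spanned by the images of $p$ and $q$, whose sum is $1$. Since $p\circ q=0$, we have $\beta(p,q)=\beta(q,p)=0$. Then $\beta(p,p)=\beta(1,p)=0$ and $\beta(q,q)=\beta(1,q)=0$. Hence $\beta=0$, and $A$ is zJpd.

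Now take $x\in A$ with $\chi_1(x)\ne0$. Regard its upper left block as an element of $M_6(C)$. At $t=0$ this block is similar, by a permutation matrix, to $X(s)\oplus X(-s)$, where $X$ is a $3\times3$ matrix with $X(1)=\chi_1(x)1_3$. So $\det X(s)\det X(-s)$ is a non-zero function, and $\rank x\ge6$. In the same way, conjugation by $H$ shows that $\chi_2(y)\ne0$ implies $\rank y\ge6$. Two $10\times10$ matrices of rank at least $6$ have non-zero product. Therefore
\[
\varphi(x,y)=\chi_1(x)\chi_2(y)
\]
satisfies \eqref{P}. It is continuous in the Banach case, and $\varphi(p,q)=1$ while $\varphi(pq,1)=0$.
\end{proof}

For the opposite direction, let $C=\F[t]$, or, in the Banach case, let $C$ be the algebra of continuous functions on $\{|t|\le2\}$ that are holomorphic in the interior. Put
\[
\Lambda=\Lambda_{11}(C,tC)\subset M_{13}(C).
\]
Here $\lambda$ is a character, which we denote by $\chi$.

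\begin{lemma}\label{rank}
Let $k,n,\xi,\zeta\in\Lambda$ satisfy $k\circ n=0$, $\chi(k)=1$, and $\chi(\xi)\ne0$. If $(k-1)\xi=n\zeta$ or $\xi(k-1)=\zeta n$, then $\rank(k-1)\le6$.
\end{lemma}

\begin{proof}
Embed $C$ in $\F[[t]]$, and let $K$ be the field of fractions of $\F[[t]]$. Let $h$ be the characteristic polynomial of $k$, and $g$ that of its restriction to the invariant subspace $nK^{13}$. The isomorphism $K^{13}/\ker n\to nK^{13}$ induced by $n$ intertwines $k$ with $-k$. Hence both $g(X)$ and $g(-X)$ divide $h(X)$. By Gauss's lemma, $g$ and the two cofactors have coefficients in $\F[[t]]$, so we may set $t=0$.

At $t=0$ the polynomial $h$ is $(X-1)^{11}$ times a quadratic. Counting with multiplicity, $g|_{t=0}$ thus has at most two roots different from $1$, and at most two different from $-1$. It follows that $\rank n=\deg g\le4$. Since $\rank\xi\ge\rank\xi(0)\ge11$, Sylvester's inequality gives $\rank(k-1)\le\rank n+2\le6$.
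\end{proof}

\begin{theorem}\label{PnotJ}
There is an algebra with exactly two characters which is zpd but not zJpd. There is also a Banach algebra with exactly two characters which is zpd but not topologically zJpd.
\end{theorem}

\begin{proof}
Let $A$ consist of all $(x,\xi,\eta,y)\in\Lambda^4$ with $\chi(\xi)=\chi(\eta)$ and $x(1)=y(1)$. We identify such a quadruple with the pair
\[
\left(\begin{pmatrix}x&\xi\\0&\chi(y)1\end{pmatrix},\ \begin{pmatrix}\chi(x)1&\eta\\0&y\end{pmatrix}\right).
\]
Then $A$ is a unital subalgebra of $M_{26}(C)\times M_{26}(C)$, closed in the Banach case, with product
\[
(x,\xi,\eta,y)(x',\xi',\eta',y')=\bigl(xx',\ x\xi'+\chi(y')\xi,\ \chi(x)\eta'+\eta y',\ yy'\bigr).
\]
The formula
\[
\rho(x,\xi,\eta,y)=\begin{pmatrix}\chi(x)&\chi(\xi)\\0&\chi(y)\end{pmatrix}
\]
defines a homomorphism into the algebra $T_2$ of upper triangular $2\times2$ matrices over $\F$. The elements
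\[
u=(1-t,0,0,0),\qquad v=(0,0,0,1-t),\qquad m=(0,1,1,0)
\]
are mapped to $E_{11}$, $E_{22}$, and $E_{12}$, so $\rho$ is onto.

We first show that $A$ is zpd. The map $x\mapsto\hat x=(x,0,0,x)$ is a homomorphism from $\Lambda$ to $A$. By \eqref{ker}, the ideal $A\hat eA$ contains $\hat x$ for every $x\in\ker\chi$. Let $(x,\xi,\eta,y)\in\ker\rho$, so that all four entries lie in $\ker\chi$. Write $x-y=(1-t)z$ with $z\in M_{13}(C)$. Since $z(0)=(x-y)(0)$, we have $z\in\ker\chi$, and
\[
(x,\xi,\eta,y)=\hat y+\hat zu+\hat\xi m+m\hat\eta\in A\hat eA.
\]
Hence $\ker\rho=A\hat eA$. By Lemma~\ref{lH}(2), this ideal lies in $R(A)$, and $A$ has exactly two characters.

Now $uv=vu=0$ and $u+v-1\in\ker\rho$, so $u\in R(A)$ by Lemma~\ref{lR}. Since $m^2=0$, we may conjugate $u$ and $v$ by $1+m$, and the same lemma gives $(1-m)u(1+m)\in R(A)$. Thus $\rho(R(A))$ contains $1$, $E_{11}$, and $E_{11}+E_{12}$. It follows that $R(A)=A$.

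Next we claim that $a\circ b=0$ implies $\rho(ab)=0$. Suppose not, and write
\[
\rho(a)=\begin{pmatrix}a_1&a_0\\0&a_2\end{pmatrix},\qquad
\rho(b)=\begin{pmatrix}b_1&b_0\\0&b_2\end{pmatrix}.
\]
Then $a_1b_1=a_2b_2=0$ and
\[
a_1b_0+a_0b_2=-(b_1a_0+b_0a_2)\ne0.
\]
If $a_1b_0\ne0$, we obtain successively $b_1=0$, $a_2\ne0$, $b_2=0$, and $a_2=-a_1$. If $a_0b_2\ne0$, we reach the same conclusions with $a$ and $b$ interchanged. So we may assume that $a_1=1$, $a_2=-1$, $b_1=b_2=0$, and $b_0\ne0$.

Write $a=(k,\xi',\eta',k')$ and $b=(n,\xi,\eta,n')$. The four coordinates of the equation $a\circ b=0$ are
\[
k\circ n=0,\quad (k-1)\xi=-n\xi',\quad \eta(-k'-1)=\eta'n',\quad k'\circ n'=0.
\]
Here $\chi(k)=\chi(-k')=1$ and $\chi(\xi)=\chi(\eta)\ne0$. By Lemma~\ref{rank}, both $k-1$ and $k'+1$ have rank at most $6$. But $k(1)=k'(1)$, so $2\cdot1_{13}=(k'(1)+1)-(k(1)-1)$ has rank at most $12$. This contradiction proves the claim.

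Thus $\varphi(a,b)=\rho(ab)$ satisfies \eqref{J}. It is continuous in the Banach case, and it is not symmetric because $T_2$ is not commutative.
\end{proof}

\section{Algebras without idempotents}\label{s4}

Let $Z(A)\subset A\otimes A$ be the span of the tensors $a\otimes b$ with $ab=0$. Then $A$ is zpd exactly when $Z(A)$ is the kernel of the multiplication map $A\otimes A\to A$. This condition can be checked after localizing the centre, whereas idempotents of a localization need not come from $A$. The next example exploits the difference.

\begin{theorem}\label{noidem}
Identify $M_{30}=M_{30}(\F)$ with $M_2\otimes M_3\otimes M_5$, and let $A$ be the algebra of all $x\in M_{30}(\F[t])$ such that
\[
x(0)\in 1\otimes M_3\otimes M_5,\quad x(1)\in M_2\otimes1\otimes M_5,\quad x(-1)\in M_2\otimes M_3\otimes1.
\]
Then $A$ is prime, finitely generated as an $\F[t]$-module, zpd, and zJpd. Its only idempotents are $0$ and $1$.
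\end{theorem}

\begin{proof}
The first two assertions hold because $A$ is an $\F[t]$-subalgebra of $M_{30}(\F[t])$ containing $(t^3-t)M_{30}(\F[t])$.

Let $x\in A$ be an idempotent. The ranks of $x$ and $1-x$ add up to $30$, and so do the ranks of their values at any point. Since neither rank increases under evaluation, $x(0)$, $x(1)$, and $x(-1)$ all have the same rank as $x$. This number is divisible by $2$, $3$, and $5$, so $x$ is $0$ or $1$.

Put $z_1=t$, $z_2=t-1$, and $z_3=t+1$. We have
\[
z_1(M_2\otimes1\otimes1)\subset A,\quad z_2(1\otimes M_3\otimes1)\subset A,\quad z_3(1\otimes1\otimes M_5)\subset A.
\]
So each localization $A_i=A[z_i^{-1}]$ contains a unital copy of $M_n$ for some $n\ge2$. By Lemma~\ref{lH}(2), $A_i$ is zpd and has no characters. A character of $A$ would be non-zero at some $z_i$ and would extend to $A_i$. Hence $A$ has no characters.

Let $\omega\in A\otimes A$ lie in the kernel of multiplication. The space $Z(A)$ is a module over $\F[t]\otimes\F[t]$, so
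\[
\mathfrak a=\{h\in\F[t]\otimes\F[t]: h\omega\in Z(A)\}
\]
is an ideal. As $A_i$ is zpd, $\omega\in Z(A_i)$. Clearing denominators, we see that $\mathfrak a$ contains a power of $z_i\otimes z_i$. A prime ideal containing $\mathfrak a$ would then contain $z_i\otimes1$ or $1\otimes z_i$ for each of the three indices $i$. It would contain two elements of the same kind, and their difference is a non-zero scalar. Therefore $1\in\mathfrak a$, and $\omega\in Z(A)$. So $A$ is zpd, and it is zJpd by Theorem~\ref{one}.
\end{proof}

By Theorem~\ref{one}, every simple zpd algebra is zJpd. We now show that the converse fails even for division algebras. We rely on Cohn's amalgamation theorem (\cite{C1}, \cite[Section~5.3]{C2}): two division rings with a common division subring can be embedded in a third one by embeddings that agree on that subring. For division $\F$-algebras the third one can be taken to be an $\F$-algebra, by passing to the centralizer of $\F$.

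A pair of commuting elements will be called \emph{independent} if it is algebraically independent over $\F$.

\begin{lemma}\label{big}
Every division algebra embeds in a division algebra $D$ with the following properties.
\begin{enumerate}
\item Every finite subset of $D$ lies in a division subalgebra $D'$ for which $D$ contains the polynomial ring $D'[z]$ in an indeterminate $z$ commuting with $D'$.
\item For every independent pair $(x,w)$ in $D$ there is $y\in D$ such that $x\circ y=0$ and $y^2=w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The skew polynomial ring $\F\langle X,Y\rangle/(XY+YX)$ is an Ore domain. Let $Q$ be its division ring of fractions. The pair $(X,Y^2)$ is independent. If $(x,w)$ is an independent pair in a division algebra, we can amalgamate that algebra with $Q$ along $\F(x,w)\cong\F(X,Y^2)$. The image of $Y$ is then an element as in (2).

Let $D_0$ be the given algebra. Having constructed $D_n$, pass to the division ring of fractions of $D_n[z]$. Then treat all independent pairs of $D_n$ as above, one at a time by transfinite induction, taking unions at limit stages. Call the result $D_{n+1}$. The union of the $D_n$ has both properties.
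\end{proof}

\begin{theorem}\label{division}
Every division algebra embeds in a division algebra which is zJpd but not zpd.
\end{theorem}

\begin{proof}
Let $D$ be as in Lemma~\ref{big}. It is not zpd, because it has no zero divisors and $D\ne\F$. We record two consequences of Lemma~\ref{big}(1). If $x\in D'$ is transcendental over $\F$, then $(x,z)$ is independent. For any $x\in D'$, the elements $x+z$, $x-z$, and $z$ are transcendental, as one sees from degrees in $D'[z]$.

Let $\varphi$ be a bilinear functional on $D$ satisfying \eqref{J}. If $a^2=b^2$, then $\varphi(a+b,a-b)=\varphi(a-b,a+b)=0$. Adding and subtracting, we get
\begin{equation}\label{sq}
a^2=b^2\ \Longrightarrow\ \varphi(a,a)=\varphi(b,b)\ \text{ and }\ \varphi(a,b)=\varphi(b,a).
\end{equation}

Let $x_1,x_2$ be transcendental, and choose $z$ for the set $\{x_1,x_2\}$. Each pair $(x_i,z-x_i^2)$ is independent, so there is $y_i$ with $x_i\circ y_i=0$ and $y_i^2=z-x_i^2$. The four elements $x_i\pm y_i$ all have square $z$. By \eqref{sq}, $\varphi$ is symmetric on their span, which contains $x_1$ and $x_2$. Since the transcendental elements span $D$, the functional $\varphi$ is symmetric.

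By \eqref{sq}, we can define a function $\sigma$ on the set of squares by $\sigma(a^2)=\varphi(a,a)$. Let $(x,w)$ be independent, and take $y$ as in Lemma~\ref{big}(2). Then $w=y^2$, $x^2+w=(x+y)^2$, and $\varphi(x,y)=0$. Hence
\begin{equation}\label{add}
\sigma(x^2+w)=\sigma(x^2)+\sigma(w).
\end{equation}
If $(u,v)$ is independent, then so are $(u,v^2+2uv)$ and $(v,2uv)$. Two applications of \eqref{add} give $\sigma((u+v)^2)=\sigma(u^2)+\sigma(v^2)+\sigma(2uv)$, that is,
\begin{equation}\label{prod}
\varphi(2u,v)=\sigma(2uv).
\end{equation}

Let $x$ be transcendental, and choose $z$ for $\{x\}$. The pairs $(x^2/2,z+1)$, $(x^2/2,z)$, and $(x,x^2z)$ are independent. So \eqref{prod} and \eqref{add} yield
\[
\varphi(x^2,1)=\varphi(x^2,z+1)-\varphi(x^2,z)=\sigma(x^2+x^2z)-\sigma(x^2z)=\varphi(x,x).
\]
Thus the quadratic form $\Delta(x)=\varphi(x,x)-\varphi(x^2,1)$ vanishes at all transcendental elements. For arbitrary $x$ and a corresponding $z$,
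\[
2\Delta(x)=\Delta(x+z)+\Delta(x-z)-2\Delta(z)=0.
\]
Polarization gives $\varphi(a,b)=\frac12\varphi(a\circ b,1)$ for all $a,b\in D$.
\end{proof}

The real quaternions and the Weyl algebra are shown in \cite{ABEVJ} not to be zJpd. By Theorem~\ref{division}, each of them is contained in a division algebra that is.

\begin{question}
Is there a topologically zJpd Banach algebra, other than $\C$, without zero divisors?
\end{question}

\section{Applications to $C^*$-algebras}\label{s5}

We now ask when continuity can be dropped from the theorems of \cite{ABEV0,ABEVJ} on $C^*$-algebras. We use one elementary remark twice. If $J$ is an ideal of a Banach algebra and $k\in\overline J$, then
\begin{equation}\label{inv}
1-k\ \text{ is invertible modulo }J,
\end{equation}
because $1-k+k'$ is invertible for any $k'\in J$ with $\|k-k'\|<1$.

Let $A$ be a unital $C^*$-algebra. Call $x\in A$ \emph{separated} if $x=f(h)ag(h)$, where $a\in A$, $h$ is self-adjoint, and $f,g$ are continuous real functions on the spectrum of $h$ with disjoint supports.

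\begin{lemma}\label{sep}
The span $J$ of all non-empty products of separated elements is an ideal contained in $R(A)$. Its closure is the intersection of the kernels of all characters of $A$.
\end{lemma}

\begin{proof}
Let $x=f(h)ag(h)$ be separated. Choose continuous real functions $f_1,g_1$ with disjoint supports that equal $1$ on neighbourhoods of the supports of $f,g$, respectively. Put $c=f_1(h)$ and $d=g_1(h)$. Then
\[
cd=x^2=(1-c)x=x(1-d)=(c+x)(d-x)=0.
\]
Let $\varphi$ satisfy \eqref{P} and let $p,q\in A$. Expanding $\varphi(p(c+x),(d-x)q)=0$, we get $\varphi(px,dq)=\varphi(pc,xq)$. The left side equals $\varphi(px,q)$ and the right side equals $\varphi(p,xq)$. Hence $x\in R(A)$, and so $J\subset R(A)$.

For $b\in A$ we have $bx=(1-d)bx+(dbc)x$, and both $(1-d)bx$ and $dbc$ are separated. So $J$ is a left ideal. It is self-adjoint, and hence an ideal.

Characters vanish on $J$, since separated elements have square zero. Conversely, let $\pi$ be an irreducible representation vanishing on $J$, and let $h$ be self-adjoint. The algebra $\pi(A)$ is prime. So whenever $f$ and $g$ have disjoint supports, $f(\pi(h))=0$ or $g(\pi(h))=0$. This forces $\pi(h)$ to be a scalar, and $\pi$ is a character.
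\end{proof}

\begin{theorem}\label{cstar}
For a unital $C^*$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is zpd;
\item $A$ has finitely many characters (possibly none), and for each character $\chi$ the only ideal of $A$ with closure $\ker\chi$ is $\ker\chi$ itself.
\end{enumerate}
If these conditions hold, then $A$ is zJpd. If $A$ has infinitely many characters, then it is not zJpd.
\end{theorem}

\begin{proof}
Suppose that $A$ has infinitely many characters. Then it has a quotient $C(X)$ with $X$ infinite, and $C(X)$ contains a function $x$ with infinite range. An ideal of $C(X)$ that is maximal among those containing no non-zero polynomial in $x$ is prime. The quotient by it is an integral domain different from $\C$. Hence $A$ is neither zpd nor zJpd. Together with \eqref{inv} and Lemma~\ref{local}, this shows that (1) implies (2).

Assume (2). Let $\chi_1,\dots,\chi_n$ be the characters, let $I$ be the intersection of their kernels, and let $J$ be as in Lemma~\ref{sep}, so that $\overline J=I$. If $n=0$, then $J=A$ by \eqref{inv}; so $A$ is zpd, and it is zJpd by Theorem~\ref{one}.

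Let $n\ge1$. Choose a self-adjoint $h$ with $\chi_i(h)=i$, and continuous real functions $f_1,\dots,f_n$ with disjoint supports such that $f_i=1$ near $i$. Put $u_i=f_i(h)$ and $w=1-\sum_iu_i$. Since $1-\sum_if_i$ vanishes near $\{1,\dots,n\}$, there is $k\in I$ with $(1-k)w=0$. By \eqref{inv}, $w\in J$. Moreover, $u_iu_j=0$ and $u_iAu_j\subset J$ for $i\ne j$. So, modulo $J$, the $u_i$ are orthogonal central idempotents with sum $1$.

It follows that $J+\sum_{j\ne i}Au_j$ is an ideal. Its closure is $\ker\chi_i$, so by (2) it equals $\ker\chi_i$. Therefore $(a-\chi_i(a)1)u_i\in J$ for every $a\in A$, and
\[
A=J+\C u_1+\dots+\C u_n.
\]
Lemma~\ref{lR}, applied to $u_i$ and $\sum_{j\ne i}u_j$, gives $u_i\in R(A)$. Hence $A$ is zpd.

It remains to prove that $A$ is zJpd. Let $J_0\subset S(A)$ be the ideal from Proposition~\ref{ideal}. Every prime ideal containing $J_0$ contains $I$, so every element of $I$ has a power in $J_0$. Take a positive $a\in I$ with $\|a\|<1$. Put $b=\theta(a)\in I$, where $\theta(t)=1/\log(1/t)$ and $\theta(0)=0$. For each $m$ the function $t/\theta(t)^m$ extends continuously to $0$, so $a\in b^mA$. Thus $a\in J_0$, and we conclude that $I\subset S(A)$.

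By Lemma~\ref{lS}, a reduced functional $\beta$ factors through $A/I$ in each variable. We have $\beta(u_i,u_j)=0$ for $i\ne j$ by \eqref{J}, and then $\beta(u_j,u_j)=\beta(1,u_j)=0$. Hence $\beta=0$.
\end{proof}

For instance, the unitization of the compact operators on $\ell^2$ is not zpd, since the finite rank operators form a proper dense ideal in the kernel of its character. When there are no characters, condition (2) is vacuous.

\begin{corollary}\label{nochar}
Every unital $C^*$-algebra $A$ without characters is zpd and zJpd. Consequently, if $T$ is a unital linear map from $A$ into any complex algebra such that $a\circ b=0$ implies $T(a)\circ T(b)=0$, then $T$ is a Jordan homomorphism.
\end{corollary}

\begin{proof}
For the second assertion, apply the zJpd property to $\varphi(a,b)=T(a)\circ T(b)$. It gives $T(a)\circ T(b)=\frac12\,1\circ T(a\circ b)=T(a\circ b)$.
\end{proof}

The Jiang--Su algebra \cite{JS} is simple, unital, and infinite-dimensional, and has no idempotents other than $0$ and $1$. So even a simple $C^*$-algebra can be zpd and zJpd in the purely algebraic sense without having non-trivial idempotents. Theorem~\ref{cstar} leaves one implication undecided, in the case of a finite non-zero number of characters.

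\begin{question}
Is every unital zJpd $C^*$-algebra zpd?
\end{question}

\end{document}
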